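\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{Parity-breaking quasi-exactly solvable potentials in Wigner-Dunkl quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Quasi-exact solvability in Wigner-Dunkl quantum mechanics is shown not to require parity conservation. The known quasi-exactly solvable Dunkl oscillator on the line is embedded in a family of sextic oscillators with $n+s+1$ algebraic eigenstates ($n,s\in\N$), which are then placed in a uniform field. It is proved that, by adjusting one coupling constant, this number of states can be kept in a field of arbitrary strength if and only if $s=1$ or $s=2$. The ground-state energy is then among the known ones. The $s=1$ oscillator is extended to the plane and to any dimension. A noncentral Coulomb-like problem in the plane, with $(n+1)(n+2)$ known solutions at a given energy, is also constructed.
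\end{abstract}

\section{Introduction}

Wigner-Dunkl quantum mechanics goes back to the work of Wigner \cite{wigner} and Yang \cite{yang} on the oscillator commutation relations. Its momentum is built from the differential-difference operators of Dunkl \cite{dunkl89,dunkl14}. Its exactly solvable models include the oscillator and Coulomb problems in the plane \cite{genest13,genest15}. Reflections also provide realizations of supersymmetry \cite{plyu,post}, among which is an exactly solvable Scarf potential that does not conserve parity \cite{post}. Recent studies deal, for example, with anharmonic dynamics \cite{ojeda} and with the symmetric Woods-Saxon potential \cite{heddar}.

For quasi-exactly solvable (QES) problems, only a finite number of eigenstates are found algebraically \cite{turbiner88,ushveridze,turbiner16}. A central sextic potential was treated in this way for a Dunkl-Klein-Gordon equation in \cite{hassanabadi}. Quesne \cite{cq24} then obtained a QES Dunkl oscillator on the line, together with QES oscillator and Coulomb potentials in the plane. The Hamiltonians of \cite{cq24} commute with the reflections, and their solutions follow, sector by sector, from those of a standard radial QES equation. This is no longer possible once a uniform field mixes the parities.

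On the line, one then faces a two-channel problem. Matrix QES operators have been studied in \cite{shifman,finkel}. The closest example is the sextic one of \cite{zhdanov,brihaye}, whose channels have the same centrifugal term and a constant coupling. In the Dunkl problem, the centrifugal terms differ and the coupling is linear in the coordinate. Our invariant spaces nevertheless share a feature with those of Brihaye, Nininahazwe, and Mandal \cite{bnm}, namely that the leading coefficients of the two channels are tied together.

Our aim here is to construct QES Dunkl Hamiltonians that break parity and have arbitrarily many known eigenstates. To our knowledge, none has been given before. In section~2, we consider a family of oscillators on the line that contains that of \cite{cq24}, and we determine which of them keep their full number of algebraic states in an arbitrary field. Sections~3 and~4 deal with oscillator and Coulomb potentials in more than one dimension, and section~5 contains the conclusion. The longest proof is placed in an appendix.

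\section{QES oscillator potential in a uniform field on the line}

Let $R\psi(x)=\psi(-x)$ and
\begin{equation}
 D_\mu=\frac{d}{dx}+\frac{\mu}{x}(1-R),\qquad \mu>-\frac12,
\end{equation}
so that $D_\mu x^m=[m]x^{m-1}$ with $[m]=m+\mu(1-(-1)^m)$. On smooth, rapidly decreasing functions, $D_\mu$ is antisymmetric for the measure $|x|^{2\mu}dx$.

For $n,s\in\N=\{0,1,2,\ldots\}$, $a>0$, and real $b$, $f$, $\gamma$, we set $S=(-1)^nR$ and consider
\begin{align}
 {\cal H}=\frac12\bigl\{&-D_\mu^2+a^2x^6+2abx^4
 +\bigl[b^2-\bigl(2\mu+2n+2s+2+(2s+1)S\bigr)a\bigr]x^2\nonumber\\
 &+fx+\gamma S\bigr\}.\label{eq:H}
\end{align}
The oscillator of \cite{cq24}, with $n'+1$ known states of each parity, is the case $s=0$, $n=2n'+1$, $f=\gamma=0$. A further Hermitian term proportional to ${\rm i}xS$ would add nothing, because a unitary transformation $e^{{\rm i}\vartheta S}$ absorbs it into $fx$.

We call an eigenfunction \emph{algebraic} if it has the form $e^{-W}p(x)$, with $W=\frac14ax^4+\frac12bx^2$ and $p$ a polynomial. We shall see that there are at most $n+s+1$ independent ones, and exactly that many if $f=0$. When this number is reached, we say that $\cal H$ is \emph{fully QES}. Our main result is that, for $f\ne0$ and any $n$, $a$, $b$, $\mu$, the following statements hold.
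{\it
\begin{itemize}
\item[(i)] For $s=1$, $\cal H$ is fully QES if and only if
\begin{equation}
 \gamma=\frac{f^2}{8a}-b.\label{eq:s1}
\end{equation}
\item[(ii)] For $s=2$, $\cal H$ is fully QES if and only if
\begin{equation}
 \left(\gamma+b-\frac{f^2}{16a}\right)\left(\gamma+3b-\frac{f^2}{8a}\right)=2a[n+3].\label{eq:s2}
\end{equation}
\item[(iii)] For $s=0$ and $s=3$, $\cal H$ is never fully QES. For $s\ge4$, it is so for at most $s(s-3)$ pairs $(f^2,\gamma)$.
\item[(iv)] If $\cal H$ is fully QES, its lowest algebraic energy is the ground-state energy.
\end{itemize}
}
\noindent Since $[n+3]>0$, equation (\ref{eq:s2}) has two real roots $\gamma$ for every $f$. A field of arbitrary strength is therefore allowed precisely for $s=1$ and $s=2$.

To prove these statements, we introduce $h=2e^W{\cal H}e^{-W}$ and $N=n+2s$. From $e^WD_\mu e^{-W}=D_\mu-W'$ and $\{D_\mu,W'\}=2W'\frac{d}{dx}+W''+2\mu W'/x$, we get
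\begin{align}
 hx^m={}&2a(m-N_m)x^{m+2}+fx^{m+1}
 +\bigl((2m+2\mu+1)b+(-1)^{m-n}\gamma\bigr)x^m\nonumber\\
 &-[m][m-1]x^{m-2},\label{eq:h}
\end{align}
where $N_m=N$ if $m-n$ is even and $N_m=n-1$ if $m-n$ is odd. Thus $h$ raises the degree $m$ of a polynomial by two unless $m=N_m$. In a finite-dimensional invariant space of polynomials, the only possible degrees are then the non-negative members of the two sequences
\begin{equation}
 N,\ N-2,\ \ldots\qquad\text{and}\qquad n-1,\ n-3,\ \ldots.\label{eq:degrees}
\end{equation}
There are $n+s+1$ of them, which gives the announced bound. Moreover, an eigenpolynomial of $h$ has degree $N$ or $n-1$.

Rescaling $x$ changes $(a,b,f,\gamma)$ into $(\lambda^4a,\lambda^2b,\lambda^3f,\lambda^2\gamma)$, so that we may take $4a=1$ while proving (i)--(iii). For an energy $\cal E$, let us write
\begin{equation}
\begin{gathered}
 z=2{\cal E}-(2N+2\mu+1)b-\gamma,\quad F=f^2,\quad \delta=2b+2\gamma,\quad \beta=4b,\\
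 \eta_0(k)=(A-2k)(B-2k),\qquad \eta_1(k)=(A-2-2k)(B-2k),
\end{gathered}
\end{equation}
with $A=[N]$ and $B=[N-1]$. Let $p=\sum_{k\ge0}(u_kx^{N-2k}+fw_kx^{N-2k-1})$ with $u_0=1$. For $f\ne0$, the vanishing of the coefficients of $x^{N+2-2k}$ and $x^{N+1-2k}$ in $(h-2{\cal E})p$ amounts to
\begin{align}
 ku_k&=Fw_{k-1}-\bigl(z+\beta(k-1)\bigr)u_{k-1}-\eta_0(k-2)u_{k-2},\label{eq:u}\\
 (k-s)w_k&=u_k-\bigl(z+\delta+\beta(k-1)\bigr)w_{k-1}-\eta_1(k-2)w_{k-2},\label{eq:w}
\end{align}
where coefficients with a negative index are zero. For any $f$, these relations define $u_0,\ldots,u_s$ and $w_0,\ldots,w_{s-1}$ as polynomials in $z$. The leading term of $u_k$ is $(-z)^k/k!$, and $w_k$ has degree at most $k$. For $k=s$, the left-hand side of (\ref{eq:w}) vanishes, and we denote its right-hand side by $\Lambda(z)$. This is a polynomial of degree at most $s$. We claim that
\begin{equation}
 {\cal H}\text{ is fully QES}\quad\Longleftrightarrow\quad f\Lambda(z)=0\ \text{ for all }z.\label{eq:criterion}
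\end{equation}

Assume first that $f\Lambda$ vanishes identically, and expand the truncated sum
\begin{equation}
 p_z=\sum_{k=0}^{s}u_kx^{N-2k}+f\sum_{k=0}^{s-1}w_kx^{N-2k-1}=\sum_{i=0}^sz^iq_i(x).
\end{equation}
Here $q_i$ has degree $N-2i$ and $q_s\propto x^n$. With ${\cal P}_m$ denoting the polynomials of degree at most $m$, the space
\begin{equation}
 {\cal V}={\cal P}_{n-1}\oplus{\rm span}(q_0,\ldots,q_s)
\end{equation}
has dimension $n+s+1$ and contains ${\cal P}_n$. In $(h-2{\cal E})p_z$, all powers above $x^{n+1}$ cancel, and the coefficient of $x^{n+1}$ is $f\Lambda(z)=0$. Hence $hp_z\in\cal V$ for all $z$, so that $hq_i\in\cal V$. Equation (\ref{eq:h}) also gives $h{\cal P}_{n-1}\subset{\cal P}_n$. The symmetric operator $\cal H$ therefore preserves $e^{-W}\cal V$, and its diagonalization there yields $n+s+1$ normalizable eigenfunctions with real energies.

Conversely, let $\cal H$ be fully QES with $f\ne0$. The eigenpolynomials of degree $n-1$ span an invariant subspace of ${\cal P}_{n-1}$. Only the second sequence in (\ref{eq:degrees}) can occur in it, so that its dimension is at most $\lceil n/2\rceil$. Two monic eigenpolynomials of degree $N$ with the same energy differ by an element of this subspace. Degree $N$ must then occur for at least $n+s+1-\lceil n/2\rceil\ge s+1$ distinct energies. Each of them gives a zero of $\Lambda$, which therefore vanishes identically. This proves (\ref{eq:criterion}).

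For $s=0$, $1$, and $2$, equations (\ref{eq:u}) and (\ref{eq:w}) give, respectively,
\begin{equation}
 \Lambda=1,\qquad \Lambda=\delta-F,\qquad
 \Lambda=\tfrac12\bigl(\delta-\tfrac12F\bigr)(\delta-F+\beta)-B.
\end{equation}
In all three cases the energy has dropped out. Restoring $a$, we obtain (i), (ii), and the case $s=0$ of (iii). For $s\ge3$, we show in the appendix that $\Lambda(0)$ and $\Lambda(1)-\Lambda(0)$, as polynomials in $(F,\delta)$, have degrees $s$ and $s-3$ and no common factor. By B\'ezout's theorem, they have at most $s(s-3)$ common zeros, which completes the proof of (iii).

In (iv), $\cal H$ is understood as its Friedrichs extension, whose spectrum is discrete because the potential is confining. For a real function $\psi=\psi_0+x\psi_1$, with $\psi_0$ and $\psi_1$ even, its quadratic form is
\begin{equation}
 \int_0^\infty\bigl(\psi_0'^2+V_0\psi_0^2+x^2\psi_1'^2+x^2V_1\psi_1^2+2fx^2\psi_0\psi_1\bigr)x^{2\mu}dx,
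\end{equation}
where $V_0$ and $V_1$ are even sextic polynomials. Replacing $(\psi_0,\psi_1)$ by $(|\psi_0|,-{\rm sgn}(f)|\psi_1|)$ preserves the norm and does not increase this form. There is thus a ground state with $\psi_0\ge0$. Its component $\psi_0$ is not identically zero, since an eigenfunction cannot be odd when $f\ne0$. This state is then not orthogonal to $e^{-W}$. As $1\in\cal V$, the latter is a combination of algebraic eigenfunctions, and (iv) follows.

The case $s=1$ is especially simple. The space $\cal V$ has the basis $1$, $x$, \ldots, $x^n$, $x^{n+1}(4ax-f)$. Taking $n=0$ as an example and setting $b'=b-f^2/(16a)$, we find the two states
\begin{equation}
\begin{split}
 {\cal E}&=(\mu+1)b\mp\sqrt{b'^2+2a(2\mu+1)},\\
 \psi&\propto e^{-W}\Bigl(2ax^2-\tfrac12fx+b'\pm\sqrt{b'^2+2a(2\mu+1)}\Bigr),
\end{split}
\end{equation}
where the upper signs give the ground state.

For $s=1$, the broken parity is moreover replaced by another symmetry. For $U$ even and $V$ odd, supercharges of the type used in \cite{post} satisfy
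\begin{equation}
 \bigl((D_\mu+U)S+V\bigr)^2=-D_\mu^2+U^2+V^2+U'-V'S-2(-1)^n\mu\frac Vx .
\end{equation}
When (\ref{eq:s1}) holds and $f\ne0$, comparison with (\ref{eq:H}) gives $2{\cal H}=Q^2-\kappa^2-2(-1)^n\mu\gamma$, where
\begin{equation}
 Q=\bigl(D_\mu+\tfrac12fx^2+\kappa\bigr)S+ax^3-\gamma x,\qquad
 \kappa=\frac{b^2-\gamma^2-2a[n+2]}{f}.
\end{equation}
Hence $Q$ commutes with $\cal H$, and $Q/\kappa$ reduces to $S$ as $f\to0$.

\section{QES oscillator potential in a uniform field in the plane and beyond}

For a root system in $\R^d$, with positive roots $v$, reflections $R_v$, and invariant multiplicities $\mu_v\ge0$, the Dunkl Laplacian is
\begin{equation}
 \Delta_\mu=\Delta+\sum_{v}\mu_v\left(\frac{2\,v\cdot\nabla}{v\cdot x}-\frac{|v|^2}{(v\cdot x)^2}(1-R_v)\right).\label{eq:Laplacian}
\end{equation}
It maps homogeneous polynomials of degree $m$ to those of degree $m-2$, and it is symmetric for the weight $\prod_v|v\cdot x|^{2\mu_v}$ \cite{dunkl14}. If the roots lie along the axes, then $\Delta_\mu=\sum_iD_{\mu_i}^2$ and it is enough to assume $\mu_i>-\frac12$.

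We take the field along the $x_1$ axis and suppose that every root is parallel or orthogonal to it. This covers the Dunkl plane of \cite{genest13,cq24}. It also covers $d$ particles with a Calogero exchange interaction, $x_1$ being then the centre-of-mass direction.

Let $d\ge2$, $r=|x|$, $\bar\mu=\sum_v\mu_v$, $S\psi(x)=(-1)^n\psi(-x)$, and
\begin{equation}
 W=\tfrac14ar^4+\tfrac12bx_1^2+\tfrac12b'(r^2-x_1^2),
\end{equation}
where $b'$ is for the moment any real number. The counterpart of (\ref{eq:H}) with $s=1$ is
\begin{align}
 {\cal H}=\frac12\bigl\{&-\Delta_\mu+(ar^2+b)^2x_1^2+(ar^2+b')^2(r^2-x_1^2)\nonumber\\
 &-(2\bar\mu+d+2n+3+3S)ar^2+fx_1+\gamma S\bigr\}.\label{eq:Hd}
\end{align}
For $f=0$ and $b'=b$, it reduces in each eigenspace of $S$ to a central sextic oscillator, of the kind found in \cite{cq24} for the plane and in \cite{minzoni} for the Calogero model. Even anisotropic sextic potentials are also known in standard quantum mechanics \cite{ushveridze}. The new feature is the field.

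We again set $h=2e^W{\cal H}e^{-W}$, and ${\cal P}_n$ now refers to the total degree. We shall prove that, {\it for $f\ne0$, ${\cal P}_n$ lies in a finite-dimensional $h$-invariant space of polynomials if and only if
\begin{equation}
 b'=b-\frac{f^2}{16a},\qquad \gamma=\frac{f^2}{8a}-b,\label{eq:cond-d}
\end{equation}
and that $\cal H$ then has $\binom{n+d}{d}+\binom{n+d-1}{d-1}$ known eigenstates.} In the plane, this number is $\frac12(n+1)(n+4)$.

Since $W$ is invariant under the $R_v$, equation (\ref{eq:Laplacian}) gives
\begin{equation}
 e^W\Delta_\mu e^{-W}=\Delta_\mu-2\nabla W\cdot\nabla+|\nabla W|^2-(\Delta_\mu W).\label{eq:gauge}
\end{equation}
Here $\Delta_\mu W=(2\bar\mu+d+2)ar^2+c$ with $c=(2\bar\mu+d)b'+(2\mu_1+1)(b-b')$, where $\mu_1$ is the multiplicity of the root along $x_1$, or zero if there is none. Therefore
\begin{equation}
 h=-\Delta_\mu+ar^2(2x\cdot\nabla-2n-1-3S)+L+fx_1+\gamma S,
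\end{equation}
where $L=2b'x\cdot\nabla+2(b-b')x_1\partial_1+c$ preserves the degree. As on the line, $h{\cal P}_{n-1}\subset{\cal P}_n$. For a homogeneous polynomial $q$ of degree $n$, we find, modulo ${\cal P}_n$,
\begin{equation}
 hq\equiv-\sigma q,\qquad h(\sigma q)\equiv\sigma Lq+\tau q,\label{eq:sigma}
\end{equation}
where
\begin{equation}
\begin{split}
 \sigma&=4ar^2-fx_1,\qquad \tau=\tau_2-(2b-\gamma)fx_1,\\
 \tau_2&=4a(4b'+\gamma)r^2+\bigl(16a(b-b')-f^2\bigr)x_1^2.
\end{split}
\end{equation}
Conditions (\ref{eq:cond-d}) are equivalent to $\tau_2=4a(2b-\gamma)r^2$, that is, to $\tau=(2b-\gamma)\sigma$. If they hold, ${\cal P}_n$ and the polynomials $\sigma q$ span an invariant space of the stated dimension. Since $\cal H$ is symmetric, $h$ is diagonalizable on it.

Conversely, a finite-dimensional invariant space has no element of degree above $n+2$, because $h$ would raise such a degree indefinitely. If it contains ${\cal P}_n$, then by (\ref{eq:sigma}) it contains every $\sigma q$, and hence $\tau q$. The part of degree $n+3$ in $h(\tau q)$ is $fx_1\bigl(\tau_2-4a(2b-\gamma)r^2\bigr)q$. It must vanish, which gives (\ref{eq:cond-d}).

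In the simplest case $n=0$, we have $h1=c+\gamma-\sigma$ and $h\sigma=(c+2b-\gamma)\sigma-8a(2\bar\mu+d)$, whence
\begin{equation}
\begin{split}
 {\cal E}&=\tfrac12(b+c)\mp\sqrt{b'^2+2a(2\bar\mu+d)},\\
 \psi&\propto e^{-W}\Bigl(2ar^2-\tfrac12fx_1+b'\pm\sqrt{b'^2+2a(2\bar\mu+d)}\Bigr).
\end{split}
\end{equation}

\section{Noncentral QES Coulomb potential in the plane}

The QES Coulomb potentials of \cite{cq24} are central, and they come in sets that share one known energy. To obtain parity-breaking ones, we use $\xi=x_1+x_2R_1$, an operator familiar from the addition rule for parabosonic oscillators \cite{gvz}. Its two terms are Hermitian and anticommute, so that $\xi^2=\rho^2$ in polar coordinates $(\rho,\phi)$.

With $\Delta_\mu=D_{\mu_1}^2+D_{\mu_2}^2$, $\mu_i>-\frac12$, $\bar\mu=\mu_1+\mu_2>-\frac12$, and $a>0$, let
\begin{equation}
 {\cal H}_\alpha=\frac12\left\{-\Delta_\mu+a^2\rho^2+2ab\rho-\frac{(2\bar\mu+1)b+\alpha}{\rho}
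 -a(\cos\phi+\sin\phi\,R_1)\right\}.
\end{equation}
This operator commutes with none of $R_1$, $R_2$, and $R_1R_2$. We shall prove that, {\it for every $n\in\N$, there are $(n+1)(n+2)$ real numbers $\alpha_k$, not necessarily distinct, and as many independent functions $\psi_k=e^{-\frac12a\rho^2-b\rho}p_k$, with $p_k$ polynomial in $x_1$, $x_2$, $\rho$, such that
\begin{equation}
 {\cal H}_{\alpha_k}\psi_k={\cal E}\psi_k,\qquad {\cal E}=a\bigl(n+\bar\mu+\tfrac32\bigr)-\tfrac12b^2.\label{eq:Coulomb}
\end{equation}}

By (\ref{eq:gauge}) with $W=\frac12a\rho^2+b\rho$, equation (\ref{eq:Coulomb}) is equivalent to $hp_k=\alpha_kp_k$, where now
\begin{equation}
 h=2\rho\,e^W({\cal H}_0-{\cal E})e^{-W}
 =-\rho\Delta_\mu+2b\rho\partial_\rho+2a\rho(\rho\partial_\rho-n)-a(\rho+\xi).
\end{equation}
Let ${\cal R}_m$ be the $(2m+1)$-dimensional space of functions $q+\rho\tilde q$, with $q$ and $\tilde q$ homogeneous polynomials of degrees $m$ and $m-1$. Since $\rho\Delta_\mu(\rho\tilde q)=\rho^2\Delta_\mu\tilde q+(2m+2\bar\mu-1)\tilde q$, the operator $\rho\Delta_\mu$ maps ${\cal R}_m$ into ${\cal R}_{m-1}$. The last two terms of $h$ map ${\cal R}_m$ into ${\cal R}_{m+1}$. They act as $-a(\rho+\xi)$ on ${\cal R}_n$ and as $a(\rho-\xi)$ on ${\cal R}_{n+1}$. Because $(\rho-\xi)(\rho+\xi)=0$, the space
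\begin{equation}
 {\cal V}={\cal R}_0\oplus\cdots\oplus{\cal R}_n\oplus(\rho+\xi){\cal R}_n
\end{equation}
is invariant. Its last summand has dimension $n+1$, since $(\rho+\xi)\rho\tilde q=(\rho+\xi)\xi\tilde q$ and $\rho+\xi$ is injective on polynomials in $x_1$, $x_2$. Hence $\dim{\cal V}=(n+1)(n+2)$.

Finally, $h$ is symmetric on $\cal V$ for the weight $\rho^{-1}e^{-2W}|x_1|^{2\mu_1}|x_2|^{2\mu_2}$. Indeed, for $\bar\mu>-\frac12$ this weight is integrable, and the boundary term in Green's formula on $\rho>\varepsilon$, of order $\varepsilon^{2\bar\mu+1}$, tends to zero. So $h$ is diagonalizable on $\cal V$ with real eigenvalues, as required.

The two solutions with $n=0$ are
\begin{equation}
\begin{split}
 \alpha&=b\pm\sqrt{b^2+a(2\bar\mu+1)},\\
 \psi&\propto e^{-\frac12a\rho^2-b\rho}\Bigl(a(\rho+x_1+x_2)+b\mp\sqrt{b^2+a(2\bar\mu+1)}\Bigr).
\end{split}
\end{equation}

\section{Conclusion}

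We have constructed QES Dunkl Hamiltonians that mix the parity sectors, so that the reduction to a single radial equation used in \cite{cq24} does not apply to them.

On the line, the oscillators (\ref{eq:H}) that can be kept fully QES in an arbitrary uniform field have been completely determined. They are those with $s=1$ and $s=2$, which have $n+2$ and $n+3$ known eigenstates, whereas the previously known $s=0$ oscillator is not fully QES in any nonzero field. The $s=1$ model has been extended to every dimension, where the field fixes the anisotropy, and a noncentral Coulomb-like problem has been obtained in the plane.

We have not decided which of the finitely many exceptions allowed for $s\ge4$ actually occur. The position of the excited algebraic levels in the full spectrum also remains open.

\appendix
\section*{Appendix: The case $s\ge3$}

We keep $4a=1$, fix $b$, $\mu$, $n$, and $s\ge3$, and study $\Lambda(0)$ and $\Lambda(1)-\Lambda(0)$ as polynomials in $(F,\delta)$. The coefficient of $t^j$ in a series is denoted by $[t^j]$.

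In terms of $u=\sum u_kt^k$, $w=\sum w_kt^k$, and $\theta=t\,d/dt$, equations (\ref{eq:u}) and (\ref{eq:w}) read, modulo $t^{s+1}$,
\begin{equation}
 \theta u-Ftw+K_0u=0,\qquad(\theta-s+\delta t)w-u+K_1w=-\Lambda t^s,\label{eq:system}
\end{equation}
with $u(0)=1$ and $K_i=t(z+\beta\theta)+t^2\eta_i(\theta)$. The same system defines $\Lambda$ for any $K_0$, $K_1$ that are combinations of terms $t^j\theta^l$ with $j\ge1$. Give weight $j$ to the coefficient of such a term, and weight one to $F$ and $\delta$. Rescaling $t$ shows that $\Lambda$ is a homogeneous polynomial of weight $s$ in these quantities.

\emph{Leading part of $\Lambda(0)$.} Take first $K_0=K_1=\beta t\theta$. With $t=\hat t/(1-\beta\hat t)$, $u=\sum\hat u_k\hat t^k$, and $w=(1-\beta\hat t)\sum\hat w_k\hat t^k$, the system gives $\hat w_0=-1/s$, $k\hat u_k=F\hat w_{k-1}$, and
\begin{equation}
 (s-k)\hat w_k=\lambda_k\hat w_{k-1}\quad(0<k<s),\qquad \Lambda=-\lambda_s\hat w_{s-1},
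\end{equation}
where $\lambda_k=\delta-F/k+(s-k)\beta$. Restoring the terms $t^2\eta_i(\theta)$ and counting weights, we obtain
\begin{equation}
 \Lambda(0)=\frac1{s!}\prod_{k=1}^s\lambda_k+Y(F,\delta)+(\text{degree}\le s-3).\label{eq:L0}
\end{equation}
Here $Y$ is a form of degree $s-2$. It is the first variation of $\Lambda$ at $K_0=K_1=0$ in the direction $\bigl(t^2\eta_0(\theta),t^2\eta_1(\theta)\bigr)$.

\emph{Dependence on $z$.} Dividing $u$ and $w$ by a common series $G=1+O(t)$ leaves $\Lambda$ unchanged and replaces $\theta$ by $\theta+(\theta G)/G$ in (\ref{eq:system}). The choice
\begin{equation}
 (\theta G)/G=z\bigl(-t+\beta t^2+(4-2A-2B-\beta^2)t^3\bigr)
\end{equation}
gives a system of the same form, in which $K_0$ and $K_1$ are replaced by
\begin{equation}
 K_0|_{z=0}-8zt^3\theta+O(t^4),\qquad K_1|_{z=0}-zt^3(8\theta+4)+O(t^4).
\end{equation}
Counting weights again, we get
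\begin{equation}
 \Lambda(1)-\Lambda(0)=X(F,\delta)+(\text{degree}\le s-4).\label{eq:L1}
\end{equation}
The form $X$, of degree $s-3$, is the first variation in the direction $\bigl(-8t^3\theta,-t^3(8\theta+4)\bigr)$.

\emph{First variations.} By (\ref{eq:L0}), the leading form of $\Lambda(0)$ has the simple factors $\delta-F/k$, $1\le k\le s$. We therefore evaluate $X$ at $(F,\delta)=(k,1)$. At this point, the system with $K_0=K_1=0$ has $\Lambda=0$ and the exact solution $u=y$, $w=y'/k$, where
\begin{equation}
 y=\sum_{j=0}^k\frac{(-k)_j}{(-s)_j}\frac{(-t)^j}{j!},\qquad ty''+(t-s)y'-ky=0.\label{eq:y}
\end{equation}
For a solution of (\ref{eq:system}) with general $K_i$, the series $\theta\bigl(t^{-s}e^t(y'u/k-yw)\bigr)$ has no constant term. Computing this term from (\ref{eq:system}) and (\ref{eq:y}) yields $\Lambda=[t^s]\,e^t(y'K_0u/k-yK_1w)$. The first variation in the direction $(K_0,K_1)$ is thus
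\begin{equation}
 \frac1k\,[t^s]\,e^t\,(y'K_0y-yK_1y').\label{eq:variation}
\end{equation}

Set $Z=e^ty^2$, $I_j=[t^{s-j}]Z$, and $\nu=s-2k$. The differential equation in (\ref{eq:y}) implies
\begin{gather}
 e^t\bigl(2t(y'^2-yy'')-yy'\bigr)=tZ''-\bigl(2s+\tfrac12\bigr)Z'+\bigl(2\nu+\tfrac12-t\bigr)Z,\label{eq:Z1}\\
 \theta(\theta-s-1)(\theta-2s-2)Z=\bigl(t^2(\theta-s)-\nu t(2\theta-2s-1)\bigr)Z.\label{eq:Z2}
\end{gather}
The second of these is the usual third-order equation for the square of $\varphi=e^{t/2}y$, which obeys $\theta(\theta-s-1)\varphi=\frac14(t^2-2\nu t)\varphi$. It gives an analogue of Kramers' relation for hydrogenic moments,
\begin{equation}
 (j+1)I_{j+1}=(2j+1)\nu I_j+j\bigl(j^2-(s+1)^2\bigr)I_{j-1},\qquad j\ge0.
\end{equation}
All the $I_j$ with $j\ge0$ are then multiples of $I_0$, and $I_0\ne0$ because $I_s=1$. In particular,
\begin{equation}
\begin{gathered}
 2I_2=(3\nu^2-s^2-2s)I_0,\qquad 2I_3=\nu(5\nu^2+4-3s^2-6s)I_0,\\
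 4I_4=7\nu I_3-3(s-2)(s+4)I_2.
\end{gathered}
\end{equation}
From (\ref{eq:variation}) and (\ref{eq:Z1}), we have
\begin{equation}
\begin{split}
 kX(k,1)&=(s-2)(4s+14)I_2-(8\nu+2)I_3+4I_4\\
 &=(s^2-4)I_2-(\nu+2)I_3.
\end{split}
\end{equation}
In terms of the positive odd integer $m=2(s-k)+1$, this becomes
\begin{equation}
 X(k,1)=\bigl(m(4k^2+m^2+7)-6k(m^2+1)\bigr)I_0.\label{eq:X}
\end{equation}

\emph{Zeros of (\ref{eq:X}).} If $X(k,1)=0$, then $m$ divides $6k$. Hence $3k=jm$ for some positive integer $j$, and
\begin{equation}
 m^2=\frac{9(2j-7)}{4j^2-18j+9}.
\end{equation}
The denominator exceeds the numerator by $4(j-3)(j-6)$, so that $j\ge7$ would give $0<m^2<1$. For $j=1,\ldots,6$, we get $m^2=9$, $\frac{27}{11}$, $1$, $9$, $\frac{27}{19}$, $1$. The only solutions are therefore $(s,k)=(2,1)$, $(1,1)$, $(5,4)$, and $(2,2)$.

It follows that $X$ is not identically zero for $s\ge3$, so that (\ref{eq:L1}) has degree exactly $s-3$. For $s\ne5$, the leading forms of (\ref{eq:L0}) and (\ref{eq:L1}) are coprime, and hence so are the polynomials themselves.

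\emph{The case $s=5$.} The only possible common factor is of the form $\delta-F/4+C$, with $C$ a constant, and $\Lambda(0)$ would vanish on the line $\delta=F/4-C$. On this line, the coefficient of $F^4$ in (\ref{eq:L0}) is a nonzero multiple of $\beta-C$. Thus $C=\beta$, the product in (\ref{eq:L0}) vanishes, and the coefficient of $F^3$ is $Y(4,1)/64$. For $(s,k)=(5,4)$, we have, modulo $t^4$,
\begin{equation}
\begin{aligned}
 y&=1-\tfrac45t+\tfrac3{10}t^2-\tfrac1{15}t^3, & e^ty&=1+\tfrac15t,\\
 \tfrac14y'&=-\tfrac15+\tfrac3{20}t-\tfrac1{20}t^2+\tfrac1{120}t^3,\qquad & \tfrac14e^ty'&=-\tfrac15-\tfrac1{20}t.
\end{aligned}
\end{equation}
Equation (\ref{eq:variation}) then gives
\begin{equation}
 Y(4,1)=\frac{8\eta_0(3)-9\eta_0(2)-5\eta_1(3)+6\eta_1(2)}{600}=\frac{24-3A-4B}{300}.
\end{equation}
Since $N\ge10$ and $\mu>-\frac12$, we have $A>9$ and $B>8$, so that $Y(4,1)\ne0$. There is thus no common factor for $s=5$ either, which completes the proof.

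\end{document}
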